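\documentclass[reqno]{amsart}

\usepackage{enumitem}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Tingley's problem for noncommutative $L_p$-spaces, $0<p<1$]{Tingley's Problem for Noncommutative $L_p$-Spaces and Their Subspaces, $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Tingley's problem for the quasi-Banach spaces $L_p(\cM)$, $0<p<1$, over arbitrary von Neumann algebras, extending the theorem of Huang and Zhu on Schatten classes. The method also applies to positive spheres and to a class of subspaces which includes the Hardy and Bergman spaces.
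\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Write $S(X)$ for the unit sphere of a normed or quasi-normed space $X$. The question below goes back to Tingley's paper \cite{Tingley} of 1987.

\begin{problem}\label{P1}
Suppose that $V:S(X)\to S(Y)$ is onto and $\|V(x)-V(y)\|=\|x-y\|$ for all $x,y\in S(X)$. Must $V$ be the restriction of a real-linear isometry of $X$ onto $Y$?
\end{problem}

For Banach spaces, a recent preprint of OpenAI \cite{OpenAI} presents a positive solution in general. Its argument rests on supporting functionals and convexity. These tools are not available in quasi-Banach spaces: for $0<p<1$, the space $L_p(0,1)$ has no nonzero continuous linear functional. In this range, Tan \cite{Tan} answered Problem \ref{P1} for commutative $L_p$-spaces.

\subsection{Tingley's problem for noncommutative $L_p$-spaces}
The trace class was treated in \cite{FGPV}, and the Schatten classes $C_p(H)$ with $1<p\ne2<\infty$ in \cite{FJP}. Mori \cite{Mori} settled the case of $L_1(\cM)$ for every von Neumann algebra $\cM$ and asked about the Haagerup spaces $L_p(\cM)$, $1<p\neq2<\infty$ \cite[Problem 6.3]{Mori}. Huang and Zhu answered his question in \cite{HZ2}. This leaves the non-locally convex range.

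\begin{problem}\label{P2}
Does Problem \ref{P1} have a positive answer for $X=L_p(\cM_1)$ and $Y=L_p(\cM_2)$, where $0<p<1$ and $\cM_1,\cM_2$ are arbitrary von Neumann algebras?
\end{problem}

The closest earlier result is \cite[Theorem 1.1]{HZ1}, where Huang and Zhu obtain a complex-linear or conjugate-linear extension for $C_p(H)$, $0<p\ne2<\infty$. Their proof works with minimal partial isometries, which a general von Neumann algebra does not have. To our knowledge, Problem \ref{P2} has so far been answered only for abelian algebras and type I factors. We answer it for all algebras, with no semifiniteness or separability assumption.

\begin{theorem}\label{main}
Let $0<p<1$, let $\cM_1,\cM_2$ be von Neumann algebras, and let $V:S(L_p(\cM_1))\to S(L_p(\cM_2))$ be a surjective isometry. Then $V$ extends to a real-linear isometry $T$ of $L_p(\cM_1)$ onto $L_p(\cM_2)$. Moreover, there is a central projection $z\in\cM_1$ such that $T$ is complex-linear on $zL_p(\cM_1)$ and conjugate-linear on $(1-z)L_p(\cM_1)$.
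\end{theorem}

If $\cM_1$ is a factor, then $z\in\{0,1\}$, so the dichotomy of \cite{HZ1} holds for factors of every type. In infinite dimensions, the extension comes from a theorem on subspaces which need not carry any module structure.

\begin{theorem}\label{sub}
Let $0<p<1$, and let $X\subset L_p(\cM_1)$ and $Y\subset L_p(\cM_2)$ be closed real-linear subspaces. Assume that
\begin{equation}\label{oct}
\sup_{u\in S(X)}\ \min_{x\in F}\|x-u\|_p^p=2\quad\text{for every nonempty finite set }F\subset S(X).
\end{equation}
Then every surjective isometry $V:S(X)\to S(Y)$ extends to a real-linear isometry of $X$ onto $Y$.
\end{theorem}

Condition \eqref{oct} is the $p$-analogue of octahedrality. We check at the end of Section \ref{s:main} that it holds whenever $X$ contains a sequence of pairwise orthogonal unit vectors. It also holds for the Hardy space $H^p$ and the Bergman space $A^p$ of the disc, which contain no two nonzero orthogonal elements, and for every infinite-dimensional closed subspace of $\ell_p$.

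Combining our results with \cite{Mori,HZ2} and with Sherman's description of complex-linear isometries \cite{Sherman}, we obtain the form of $V$ for every exponent $p\neq2$.

\begin{corollary}\label{cor}
Let $0<p\ne2<\infty$, and let $V:S(L_p(\cM_1))\to S(L_p(\cM_2))$ be a surjective isometry. Then there are a central projection $z\in\cM_1$, a unitary $u\in\cM_2$ and a Jordan $*$-isomorphism $\Theta$ of $\cM_1$ onto $\cM_2$ such that
\[
V(x)=u\,\Theta_p\bigl(zx+(1-z)x^*\bigr),\qquad x\in S(L_p(\cM_1)).
\]
Here $\Theta_p$ is the complex-linear map with $\Theta_p(\varphi^{1/p})=(\varphi\circ\Theta^{-1})^{1/p}$ for $\varphi\in(\cM_1)_*^+$.
\end{corollary}

The proof runs as follows. For $p<1$, equality in the $p$-triangle inequality is equivalent to orthogonality (Lemma \ref{A}). We apply this to \emph{differences} of points of the sphere and find that $V$ preserves rectangles:
\begin{equation}\label{rect}
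V(x+s)-V(x)=V(x+s+t)-V(x+t)\qquad\text{if } s\perp t,
\end{equation}
provided that the four points lie on the sphere (Lemma \ref{rectangle}).

Next, we move points of the ball to the sphere by adding an orthogonal element $w$. This device, like the separation of the finite- and infinite-dimensional cases, appears for $p>1$ in \cite{HZ2}, where orthogonal additivity of $V$ is first derived from strict convexity. Here \eqref{rect} shows that $V(a+w)-V(b+w)$ does not depend on $w$, and averaging these differences produces an isometry between the unit balls (Proposition \ref{ball}). A local Mazur--Ulam argument shows that it is linear. The elements $w$ are found in an ultrapower.

In finite dimensions we follow the plan of \cite{FJP,HZ1}, with different proofs of its two main steps (Lemma \ref{rankone} and Proposition \ref{findim}). The projection $z$ is constructed in Proposition \ref{central}. Section \ref{s:pos} treats the positive sphere of $L_p(\cM)$, $0<p<1$. We do not settle Problem \ref{P1} for arbitrary quasi-Banach spaces.

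\section{Preliminaries}

Our references for Haagerup $L_p$-spaces are \cite{Terp}, \cite{FK} and \cite[Section 1]{RX}. The space $L_p(\cM)$ is an $\cM$-bimodule of measurable operators affiliated with the modular crossed product of $\cM$, and $L_1(\cM)$ is identified with $\cM_*$. For semifinite $\cM$ it may be identified with the tracial $L_p$-space. We abbreviate
\[
\nu(x)=\|x\|_p^p=\Tr(|x|^p).
\]
Unless otherwise stated, $0<p<1$. Then $\nu(x+y)\le\nu(x)+\nu(y)$, and $\nu(x-y)$ is a complete metric. The left and right supports $\ell(x),r(x)$ belong to $\cM$, and both are written $s(x)$ if $x=x^*$. The central support of a projection $e$ is $c(e)$. Besides H\"older's inequality and the polar decomposition, we use the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $0\le h\le k$ and $h\ne k$ in $L_p(\cM)$, $p<1$, then $\nu(h)<\nu(k)$. Indeed, $t\mapsto t^p$ is operator monotone and $\Tr$ is faithful.
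\item\label{F2} If $x,y\in L_q(\cM)$, $0<q<\infty$, and $g=(x^*x+y^*y)^{1/2}$, then $x=ag$ and $y=bg$ for some $a,b\in\cM$ with $a^*a+b^*b=s(g)$.
\item\label{F3} For $0<q<\infty$, every nonzero projection dominates the support of a nonzero element of $L_q(\cM)^+$. Consequently, for projections $e,f$, the equality $eL_q(\cM)f=\{0\}$ implies $e\cM f=\{0\}$, that is, $e\,c(f)=0$.
\end{enumerate}

Elements $x,y$ are \emph{orthogonal}, $x\perp y$, when $x^*y=xy^*=0$, or equivalently $\ell(x)\ell(y)=r(x)r(y)=0$. The set $x^\perp$ of elements orthogonal to $x$ is a linear subspace, and $x\perp x$ only if $x=0$. By Lemma \ref{A},
\begin{equation}\label{eq}
x\perp y\iff\nu(x+y)=\nu(x)+\nu(y)\qquad(0<p<1).
\end{equation}
If $x,y$ are self-adjoint, $x\perp y$ and $x+y\ge0$, then $x=s(x)(x+y)s(x)\ge0$.

For $C\subset L_p(\cM)$, put $S(C)=\{x\in C:\nu(x)=1\}$ and $B(C)=\{x\in C:\nu(x)\le1\}$. When $C$ is a subspace or a cone, the \emph{radial extension} of a map $V$ on $S(C)$ is given by $tx\mapsto tV(x)$ for $t\ge0$ and $x\in S(C)$. We call $C$ \emph{ample} if for every finite $F\subset C$ there is a nonzero $w\in C$ orthogonal to all elements of $F$. By scaling, $\nu(w)$ can then be given any value in $[0,\infty)$.

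If $\cM$ is finite-dimensional, we write it as a direct sum of full matrix algebras and identify $L_p(\cM)$ with $\cM$, using the usual matrix trace. Then $\cU_{\min}(\cM)$ is the set of rank-one partial isometries in $\cM$. They have the form $\eta\otimes\xi=\langle\,\cdot\,,\xi\rangle\eta$ with unit vectors $\eta,\xi$.

\section{Proof of the main results}\label{s:main}

For Schatten classes, part (i) of the first lemma is in \cite[Lemma 3.1]{HZ1}. Part (ii) is the source of linearity in what follows.

\begin{lemma}\label{rectangle}
Let $\Sigma\subset S(L_p(\cM_1))$, and let $V:\Sigma\to S(L_p(\cM_2))$ be an isometry.
\begin{enumerate}[label=(\roman*)]
\item For $x,y\in\Sigma$, we have $x\perp y$ if and only if $V(x)\perp V(y)$.
\item If $s\perp t$ and $x,\ x+s,\ x+s+t,\ x+t\in\Sigma$, then \eqref{rect} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq}, unit vectors $x,y$ are orthogonal exactly when $\nu(x-y)=2$. This gives (i).

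For (ii), let $y_1,\dots,y_4$ be the images of the four points in the order listed, and put $d_k=y_{k+1}-y_k$, with indices modulo $4$. Since $V$ is an isometry,
\[
\nu(d_k+d_{k+1})=\nu(s\pm t)=\nu(s)+\nu(t)=\nu(d_k)+\nu(d_{k+1}).
\]
By \eqref{eq}, each of $d_1,d_3$ is orthogonal to each of $d_2,d_4$. Thus $d_1+d_3$ is orthogonal to $d_2+d_4=-(d_1+d_3)$. Hence $d_1+d_3=0$, which is \eqref{rect}.
\end{proof}

In the next two statements we assume the following.

\begin{enumerate}[label=(H)]
\item\label{H} The sets $C_j\subset L_p(\cM_j)$, $j=1,2$, are either both closed real-linear subspaces or both the positive cones $L_p(\cM_j)^+$. The set $C_1$ is ample, and $V:S(C_1)\to S(C_2)$ is a surjective isometry.
\end{enumerate}

By Lemma \ref{rectangle}(i), $C_2$ is then ample too, so $V^{-1}$ also satisfies \ref{H}.

\begin{lemma}\label{D}
Assume \ref{H}. For $a,b\in B(C_1)$ with $\nu(a)=\nu(b)$, choose $w\in C_1$ with $w\perp a,b$ and $\nu(w)=1-\nu(a)$. Then
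\[
D(a,b):=V(a+w)-V(b+w)
\]
does not depend on $w$. Moreover, for elements of $B(C_1)$:
\begin{enumerate}[label=(\roman*)]
\item if $\nu(a)=\nu(b)=\nu(c)$, then $\nu(D(a,b))=\nu(a-b)$, $D(b,a)=-D(a,b)$ and $D(a,b)+D(b,c)=D(a,c)$;
\item if $a\perp a'$, $b\perp b'$, $\nu(a)=\nu(b)$, $\nu(a')=\nu(b')$ and $\nu(a)+\nu(a')\le1$, then
\[
D(a+a',b+b')=D(a,b)+D(a',b').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $w'$ is another choice, apply \eqref{rect} with $x=a+w$, $s=b-a$ and $t=w'-w$. This proves independence. Part (i) follows by using one $w$ for all of $a,b,c$.

For (ii), first note that
\begin{equation}\label{cancel}
D(a+c,b+c)=D(a,b)\quad\text{if } c\in C_1,\ c\perp a,b,\ \nu(a)=\nu(b)\le1-\nu(c).
\end{equation}
Indeed, if $w\perp a,b,c$ and $\nu(w)=1-\nu(a)-\nu(c)$, then both sides equal $V(a+c+w)-V(b+c+w)$. Now choose $c\in C_1$ with $c\perp a,b,a',b'$ and $\nu(c)=\nu(a')$. By (i) and \eqref{cancel},
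\begin{align*}
D(a+a',b+b')&=D(a+a',a+c)+D(a+c,b+c)+D(b+c,b+b')\\
&=D(a',c)+D(a,b)+D(c,b')=D(a,b)+D(a',b').\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{ball}
Under \ref{H}, $V$ extends to a surjective isometry $\Phi:B(C_1)\to B(C_2)$ with $\Phi(0)=0$.
\end{proposition}

\begin{proof}
Fix $n\ge1$, and put $B_n(C_j)=\{a\in B(C_j):n\nu(a)\in\mathbb Z\}$. Call a map $\Gamma$ from $B_n(C_j)$ into a real vector space \emph{orthogonally additive} if $\Gamma(a+b)=\Gamma(a)+\Gamma(b)$ whenever $a,b,a+b\in B_n(C_j)$ and $a\perp b$.

\smallskip
{\bf Step 1.} \emph{An orthogonally additive map on $B_n(C_j)$ is determined by its values on $S(C_j)$.}

Taking a difference, we may suppose that $\Gamma$ vanishes on $S(C_j)$. If $\nu(a)=\nu(b)$, choose $w\perp a,b$ in $C_j$ with $\nu(w)=1-\nu(a)$. Then $\Gamma(a)=-\Gamma(w)=\Gamma(b)$. So $\Gamma$ takes a single value $\gamma_k$ on the elements with $\nu(a)=k/n$. Adding $k$ pairwise orthogonal elements with $\nu=1/n$ gives $\gamma_k=k\gamma_1$. Since $\gamma_n=0$, we get $\Gamma=0$.

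\smallskip
{\bf Step 2.} \emph{$V$ has an orthogonally additive extension $\Phi_n:B_n(C_1)\to L_p(\cM_2)$.}

Choose pairwise orthogonal $u_1,\dots,u_n\in C_1$ with $\nu(u_j)=1/n$. Let $u=u_1+\dots+u_n$ and
\[
m_j=\frac1n\Bigl(V(u)+\sum_{k=1}^nD(u_j,u_k)\Bigr).
\]
By Lemma \ref{D}(i), $m_j-m_k=D(u_j,u_k)$ and $\sum_jm_j=V(u)$. For $K\subset\{1,\dots,n\}$, write $u_K=\sum_{j\in K}u_j$ and $m_K=\sum_{j\in K}m_j$. If $|K|=|L|$, we pair the elements of $K$ with those of $L$ and apply Lemma \ref{D}(ii) repeatedly. This gives $D(u_K,u_L)=m_K-m_L$. Therefore
\begin{equation}\label{Phi}
\Phi_n(a):=D(a,u_K)+m_K,\qquad |K|=n\nu(a),
\end{equation}
does not depend on $K$. If $a\perp b$ and $\nu(a)+\nu(b)\le1$, we may use disjoint index sets for $a$ and $b$, and Lemma \ref{D}(ii) gives $\Phi_n(a+b)=\Phi_n(a)+\Phi_n(b)$. If $\nu(a)=1$, then $\Phi_n(a)=V(a)-V(u)+V(u)=V(a)$. By Step 1, $\Phi_n$ does not depend on the choice of $u_1,\dots,u_n$.

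\smallskip
{\bf Step 3.} \emph{If $a,b\in B_n(C_1)$ and $a\perp b$, then $\Phi_n(a)\perp\Phi_n(b)$.}

Choose $u_1,\dots,u_{2n},v_1,\dots,v_{2n}\in C_1$ with $\nu=1/n$, orthogonal to each other and to $a,b$. Compute $\Phi_n(a)$ from \eqref{Phi} using $u_1,\dots,u_n$, and take each auxiliary element $w$ in the definition of $D$ to be a sum of some of $u_{n+1},\dots,u_{2n}$. This expresses $\Phi_n(a)$ as a real-linear combination of vectors $V(x)$ with $x\in S(C_1)\cap\operatorname{span}\{a,u_1,\dots,u_{2n}\}$. Likewise, $\Phi_n(b)$ is a combination of vectors $V(y)$ with $y\in S(C_1)\cap\operatorname{span}\{b,v_1,\dots,v_{2n}\}$. Every such $x$ is orthogonal to every such $y$, and Lemma \ref{rectangle}(i) gives the claim.

\smallskip
{\bf Step 4.} \emph{$\Phi_n$ is an isometry into $B_n(C_2)$.}

Given $a_1\in B_n(C_1)$, choose $a_2,a_3\in C_1$ so that $a_1,a_2,a_3$ are pairwise orthogonal and have the same quasi-norm. For $j\ne k$, Step 3 and \eqref{Phi} give
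\[
\nu(\Phi_n(a_j))+\nu(\Phi_n(a_k))=\nu(\Phi_n(a_j)-\Phi_n(a_k))=\nu(D(a_j,a_k))=2\nu(a_1).
\]
These three equations force $\nu(\Phi_n(a_1))=\nu(a_1)$.

Now let $a,b\in B_n(C_1)$ with $\nu(a)\ge\nu(b)$. Choose $w\perp a,b$ in $C_1$ with $\nu(w)=\nu(a)-\nu(b)$. By Steps 2 and 3,
\begin{align*}
\nu(\Phi_n(a)-\Phi_n(b))+\nu(w)&=\nu\bigl(\Phi_n(a)-\Phi_n(b)-\Phi_n(w)\bigr)\\
&=\nu(D(a,b+w))=\nu(a-b)+\nu(w).
\end{align*}
So $\Phi_n$ is an isometry. Its values lie in the real span of $S(C_2)$, which is $C_2$ in the subspace case. In the case of cones, take $w\perp a$ in $C_1$ with $\nu(w)=1-\nu(a)$. Then $\Phi_n(a)$ and $\Phi_n(w)$ are self-adjoint and orthogonal, with sum $V(a+w)\ge0$. Hence $\Phi_n(a)\ge0$.

\smallskip
{\bf Step 5.} Let $\Psi_n:B_n(C_2)\to B_n(C_1)$ be constructed in the same way from $V^{-1}$. By Steps 2--4, $\Phi_n\Psi_n$ is orthogonally additive, and it is the identity on $S(C_2)$. By Step 1 it is the identity on $B_n(C_2)$, so $\Phi_n$ is onto. Step 1 also shows that $\Phi_{nk}$ extends $\Phi_n$. The maps $\Phi_n$ therefore define an isometry of $\bigcup_nB_n(C_1)$ onto $\bigcup_nB_n(C_2)$ which fixes $0$ and extends $V$. These sets are dense in the complete spaces $B(C_1)$ and $B(C_2)$, and we obtain $\Phi$ by continuity.
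\end{proof}

The passage from balls to whole spaces is in the spirit of Mankiewicz \cite{Man} and Rolewicz \cite{Rol}. We use the reflection argument from V\"ais\"al\"a's proof of the Mazur--Ulam theorem \cite{Vai}, which requires no convexity.

\begin{lemma}\label{centre}
For $j=1,2$, let $A_j\subset L_p(\cM_j)$ be bounded, and let $m_j\in A_j$ satisfy $2m_j-A_j=A_j$. Then every surjective isometry $f:A_1\to A_2$ maps $m_1$ to $m_2$.
\end{lemma}

\begin{proof}
Let $\rho_j(x)=2m_j-x$, let $G$ be the group of surjective isometries of $A_1$, and put $\lambda=\sup_{g\in G}\|g(m_1)-m_1\|_p<\infty$. For $g\in G$ we have $g^{-1}\rho_1g\in G$, and so
\[
\lambda\ge\|g^{-1}\rho_1g(m_1)-m_1\|_p=\|\rho_1g(m_1)-g(m_1)\|_p=2\|g(m_1)-m_1\|_p.
\]
Hence $\lambda=0$. In particular, $f^{-1}\rho_2f$ fixes $m_1$. Thus $\rho_2$ fixes $f(m_1)$, which means that $f(m_1)=m_2$.
\end{proof}

\begin{proposition}\label{linear}
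If \ref{H} holds and $C_1,C_2$ are subspaces, then the radial extension $T$ of $V$ is real-linear.
\end{proposition}

\begin{proof}
Let $\Phi$ be as in Proposition \ref{ball}, and let $a,b\in B(C_1)$ satisfy
\begin{equation}\label{close}
\nu(a)+2\nu(b-a)\le1.
\end{equation}
The set $A_1=\{c\in C_1:\|c-a\|_p=\|c-b\|_p=\frac12\|a-b\|_p\}$ lies in $B(C_1)$, contains $(a+b)/2$ and is symmetric about this point. The pair $\Phi(a),\Phi(b)$ also satisfies \eqref{close}, so the corresponding set $A_2\subset C_2$ lies in $B(C_2)$. Hence $\Phi(A_1)=A_2$, and Lemma \ref{centre} gives
\begin{equation}\label{jensen}
\Phi\Bigl(\frac{a+b}2\Bigr)=\frac{\Phi(a)+\Phi(b)}2.
\end{equation}

Fix $x\in S(C_1)$ and $0<t<1$, and put $a_j=(jt/k)x$ for $0\le j\le k$. For all large $k$, every pair $a_{j-1},a_{j+1}$ satisfies \eqref{close}. By \eqref{jensen} and $\Phi(0)=0$, we get $\Phi(a_j)=(j/k)\Phi(tx)$. By continuity, $\Phi(stx)=s\Phi(tx)$ for $0\le s\le1$. Letting $t\uparrow1$ shows that $\Phi=T$ on $B(C_1)$.

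Since $T$ is positively homogeneous, it satisfies \eqref{jensen} for all $a,b\in C_1$. So $T$ is additive, and hence real-linear.
\end{proof}

We turn to finite-dimensional algebras, where ampleness fails. The next lemma is a variant of \cite[Proposition 3.8]{HZ1} in which $x$ and $y$ are not assumed to have equal quasi-norms. The proof locates the points where the distance function fails to be Lipschitz.

\begin{lemma}\label{rankone}
Let $x,y\in M_n(\mathbb C)$ with $\nu(x),\nu(y)\le1$. If
\begin{equation}\label{same}
\nu(x-e)-\nu(x)=\nu(y-e)-\nu(y)
\end{equation}
for every rank-one partial isometry $e$, then $x=y$.
\end{lemma}

\begin{proof}
{\bf Step 1.} By \eqref{eq}, the left side of \eqref{same} equals $1$ at $e=\eta\otimes\xi$ exactly when $x\xi=0$ and $x^*\eta=0$. The same holds for $y$. Since a matrix and its adjoint have kernels of equal dimension, it follows that $\ker x=\ker y$ and $\ker x^*=\ker y^*$. If $x=0$, we are done. Otherwise, multiply $x$ and $y$ on the left by a unitary $u$ with $ux=|x|$, and restrict to $(\ker x)^\perp$. The hypotheses are preserved, so we may assume that $x$ and $y$ are invertible.

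If $n=1$, the function $\lambda\mapsto|x-\lambda|^p-|x|^p$ on the unit circle $\mathbb T$ attains its minimum only at $x/|x|$. The minimum $(1-|x|)^p-|x|^p$ is strictly decreasing in $|x|$. So this function determines $x$.

\smallskip
{\bf Step 2.} Let $n\ge2$. All singular values of $x$ are positive and $\nu(x)\le1$, so $\|x\|_\infty<1$. Fix a unit vector $\eta$ and put $a=x^{-1}\eta$; then $\|a\|>1$. The set $K$ of unit vectors $\xi$ with $\langle a,\xi\rangle=1$ consists of the vectors
\[
\|a\|^{-2}a+\zeta,\qquad \langle\zeta,a\rangle=0,\quad\|\zeta\|^2=1-\|a\|^{-2}>0.
\]
In particular, $K$ spans $\mathbb C^n$. For $\xi\in K$ and $e=\eta\otimes\xi$, we have
\[
\det(x-\lambda e)=(1-\lambda\langle x^{-1}\eta,\xi\rangle)\det x=(1-\lambda)\det x,\qquad\lambda\in\mathbb T.
\]
Thus $x-e$ has rank $n-1$. The singular values of $x-\lambda e$ are Lipschitz in $\lambda$ and at most $2$. The first $n-1$ of them stay away from $0$ near $\lambda=1$, and the last is at least $2^{1-n}|1-\lambda|\,|\det x|$. So there are $c_1,c_2>0$ with
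\[
\nu(x-\lambda e)-\nu(x-e)\ge c_1|1-\lambda|^p-c_2|1-\lambda|
\]
near $\lambda=1$. By \eqref{same}, $\lambda\mapsto\nu(y-\lambda e)$ is not Lipschitz near $1$. Hence $y-e$ is not invertible, that is, $\langle y^{-1}\eta,\xi\rangle=1$. Therefore $\langle x^{-1}\eta-y^{-1}\eta,\xi\rangle=0$ for all $\xi\in K$, and $x^{-1}\eta=y^{-1}\eta$. Since $\eta$ was arbitrary, $x=y$.
\end{proof}

Step 2 of the following proof is a real version of \cite[Lemma 3.4]{HZ1}. It uses only two distances, and no Wigner-type theorem is needed afterwards.

\begin{proposition}\label{findim}
If $\cM_1$ is finite-dimensional, then every surjective isometry $V:S(L_p(\cM_1))\to S(L_p(\cM_2))$ extends to a surjective real-linear isometry.
\end{proposition}

\begin{proof}
An infinite-dimensional von Neumann algebra contains a sequence of pairwise orthogonal nonzero projections. By \ref{F3}, its $L_p$-space contains a sequence of pairwise orthogonal positive unit vectors. As $S(L_p(\cM_2))$ is compact, $\cM_2$ is finite-dimensional.

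\smallskip
{\bf Step 1.} For $x\in\cM_j$, the projections $1-\ell(x)$ and $1-r(x)$ are equivalent, so $x^{\perp\perp}=\ell(x)\cM_jr(x)$. Hence a unit vector $x$ belongs to $\cU_{\min}(\cM_j)$ exactly when $x^{\perp\perp}$ contains no two orthogonal unit vectors, and then $x^{\perp\perp}=\mathbb Cx$. By Lemma \ref{rectangle}(i), $V$ maps $\cU_{\min}(\cM_1)$ onto $\cU_{\min}(\cM_2)$, and $V(\mathbb Te)=\mathbb TV(e)$ for $e\in\cU_{\min}(\cM_1)$. Since $\|V(e)-V(-e)\|_p=2$, we get $V(-e)=-V(e)$.

\smallskip
{\bf Step 2.} Let $e,f\in\cU_{\min}(\cM_1)$ and $t=\operatorname{Re}\Tr(e^*f)$. Choosing orthonormal bases separately in the domain and the range, we may represent $e$ and $f$ by $2\times2$ matrices $\operatorname{diag}(1,0)$ and $(f_{jk})$. Since $\det f=0$, we have $\det(e\pm f)=\pm f_{22}$. So the two squared singular values of $e\pm f$ have sum $2\pm2t$ and product $\delta=|f_{22}|^2$.

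By a change of variable, $\alpha^{p/2}=\kappa\int_0^\infty\log(1+\alpha s)s^{-1-p/2}\,ds$ for $\alpha\ge0$, where $\kappa>0$ depends only on $p$. Hence
\[
\nu(e\pm f)=G(2\pm2t,\delta),\qquad G(\sigma,\delta):=\kappa\int_0^\infty\log(1+\sigma s+\delta s^2)\,s^{-1-p/2}\,ds.
\]
The function $G$ is strictly increasing in each variable on $[0,\infty)^2$. Let $t',\delta'$ be the numbers attached to $V(e),V(f)$. By Step 1, $G(2\pm2t,\delta)=G(2\pm2t',\delta')$ for both signs. If $\delta\le\delta'$, this gives $\pm t\ge\pm t'$; if $\delta\ge\delta'$, it gives $\pm t\le\pm t'$. In either case $t=t'$.

\smallskip
{\bf Step 3.} The set $\cU_{\min}(\cM_j)$ spans $\cM_j$ over $\mathbb R$, and $V$ preserves the real inner product $\operatorname{Re}\Tr(e^*f)$ on $\cU_{\min}(\cM_1)$. So there is a real-linear bijection $T:\cM_1\to\cM_2$ which agrees with $V$ on $\cU_{\min}(\cM_1)$. If $x=\sum_ks_ke_k$ is a singular value decomposition in $\cM_1$, then $Tx=\sum_ks_kV(e_k)$ with pairwise orthogonal $V(e_k)$. Thus $\nu(Tx)=\nu(x)$.

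Let $x\in S(L_p(\cM_1))$ and $y=T^{-1}V(x)$. Then $\nu(y)=1$ and $\nu(x-e)=\nu(y-e)$ for all $e\in\cU_{\min}(\cM_1)$. Hence the components of $x$ and $y$ in each matrix summand satisfy \eqref{same}. Lemma \ref{rankone} gives $x=y$, that is, $V(x)=Tx$.
\end{proof}

We now compare the two complex structures. The use of orthogonal complements of corners in Step 1 below follows Sherman \cite{Sherman}.

\begin{proposition}\label{central}
Let $0<p\ne2<\infty$, and let $T:L_p(\cM_1)\to L_p(\cM_2)$ be a surjective real-linear isometry. Then there is a central projection $z\in\cM_1$ such that $T$ is complex-linear on $zL_p(\cM_1)$ and conjugate-linear on $(1-z)L_p(\cM_1)$.
\end{proposition}

\begin{proof}
Write $\cM=\cM_1$, $E=L_p(\cM)$ and $Jx=T^{-1}(iTx)$. By \cite[Fact 1.3]{RX}, for $p\neq2$ we have $x\perp y$ if and only if $\nu(x+y)=\nu(x-y)=\nu(x)+\nu(y)$. So $T$ and $T^{-1}$ preserve orthogonality, and the real-linear map $J$ satisfies
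\begin{equation}\label{J}
J^2x=-x,\quad\|Jx\|_p=\|x\|_p,\quad\|x+Jx\|_p=\sqrt2\,\|x\|_p,\quad x^\perp\subset(Jx)^\perp.
\end{equation}

{\bf Step 1.} \emph{$J$ commutes with left and right multiplication by self-adjoint elements of $\cM$.}

Let $e,f$ be projections. By \ref{F3}, the left supports of the elements of $eEf$ have supremum $e\,c(f)$. If $ex=0=xf$, then $eEf\subset x^\perp\subset(Jx)^\perp$. Thus
\begin{equation}\label{corner}
ex=0=xf\ \Longrightarrow\ e\,c(f)Jx=0.
\end{equation}
Taking $e=f$ central, we see that $J$ preserves all central summands of $E$. Its restriction to each of them satisfies \eqref{J}.

Take a maximal family of nonzero projections $f_\alpha$ with pairwise orthogonal central supports and with $c(c(f_\alpha)-f_\alpha)=c(f_\alpha)$. Every projection $q\le1-\sum_\alpha c(f_\alpha)$ is central, since otherwise $q\,c(1-q)$ could be added to the family. So in Steps 1 and 2 it suffices to treat two cases:
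\begin{enumerate}[label=(\alph*)]
\item $\cM$ contains a projection $f$ with $c(f)=c(1-f)=1$;
\item $\cM$ is abelian.
\end{enumerate}
In both cases, $ex=0$ implies $eJx=0$ for every projection $e$. In case (a), apply \eqref{corner} to $x(1-f)$ with the pair $e,f$, and to $xf$ with the pair $e,1-f$. In case (b), $e$ is central. Using this for $e$ and $1-e$, we get $J(ex)=eJx$ for all $x$. The spectral theorem and continuity give $J(ax)=aJx$ for $a=a^*\in\cM$. Right multiplication is treated symmetrically.

\smallskip
{\bf Step 2.} \emph{$J$ is complex-linear.}

Put $Rx=J(ix)-iJx$. Then $R(ix)=-iRx$. By Step 1, $R(ax)=a^*Rx$ for all $a\in\cM$.

In case (a), let $q$ be the supremum of the projections $\ell(Rx)$, $x\in E$. It is central, because the range of $R$ is invariant under left multiplication by unitaries. Computing $R(abx)$ in two ways gives $b^*a^*Rx=a^*b^*Rx$, so $q\cM$ is abelian. Then $qf$ and $q(1-f)$ are central projections with central support $q$. Both therefore equal $q$, and so $q=0$.

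In case (b), identify $E$ with a space $L_p(\Omega,\mu)$, and let $0\le h\in E$. By Step 1, $Jh=\alpha h$ for a measurable function $\alpha$. Applying \eqref{J} to $\chi_Ah$ for all measurable $A$, we get $|\alpha|=1$ and $|1+\alpha|=\sqrt2$ almost everywhere on $\{h>0\}$. So we may take $\alpha=i\varepsilon$, where $\varepsilon$ has values $\pm1$. Then $-h=J(\varepsilon ih)=\varepsilon J(ih)$, whence $J(ih)=-\varepsilon h=iJh$. The conjugate-linear map $R$ thus vanishes on positive elements, and so $R=0$.

\smallskip
{\bf Step 3.} By Steps 1 and 2, $J$ is an $\cM$-bimodule map. Hence $E=E_1\oplus E_2$, where $E_1=\ker(J-i)$ and $E_2=\ker(J+i)$ are sub-bimodules. By the definition of $J$, the map $T$ is complex-linear on $E_1$ and conjugate-linear on $E_2$.

Let $h\in E_1$ and $k\in E_2$ be positive. We claim that $kh=0$. Put $g=(h^2+k^2)^{1/2}$, and write $h=ag$, $k=bg$ as in \ref{F2}. Then $g=a^*h+b^*k$ and, taking adjoints, $g=ha+kb$. So the components of $g$ in $E_1$ and $E_2$ are the self-adjoint elements
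\[
g_1=a^*h=ha,\qquad g_2=b^*k=kb.
\]
Comparing components in $h=ag$ and $k=bg$ gives $h=ag_1$, $k=bg_2$ and $bg_1=0$. Therefore $g_2g_1=kbg_1=0$, and $kh=kh^*=bg_2g_1a^*=0$.

Let $z$ be the supremum of the supports of the positive elements of $E_1$. It is invariant under unitary conjugation, hence central. If $x\in E_j$, then $|x|\in E_j$ by the polar decomposition. So $E_1\subset zE$ and, by the claim, $E_2\subset(1-z)E$. Since $E=E_1\oplus E_2$, both inclusions are equalities.
\end{proof}

The remaining tool is Raynaud's theorem on ultrapowers \cite{Ray}; see also \cite[Section 1]{RX}. Fix a free ultrafilter $\omega$ on $\mathbb N$. The ultrapower $X_\omega$ of a quasi-Banach space $X$ with a $p$-norm is the complete space of classes $(x_n)^\bullet$ of bounded sequences, with $\|(x_n)^\bullet\|=\lim_\omega\|x_n\|$. It contains $X$ as the classes of constant sequences. The last assertion below is \cite[Lemma 2.5]{RX}.

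\begin{theorem}\label{ultra}
For every von Neumann algebra $\cM$ and $0<p<\infty$, there are a von Neumann algebra $\widetilde\cM$ and a linear isometry of $L_p(\cM)_\omega$ onto $L_p(\widetilde\cM)$ which preserves adjoints and absolute values. Under this identification, the class of a bounded pairwise orthogonal sequence is orthogonal to every element of $L_p(\cM)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{sub}]
By Theorem \ref{ultra}, $X_\omega$ and $Y_\omega$ are closed real-linear subspaces of noncommutative $L_p$-spaces. Their unit vectors are represented by sequences of unit vectors, and $V_\omega((x_n)^\bullet)=(V(x_n))^\bullet$ defines a surjective isometry $S(X_\omega)\to S(Y_\omega)$.

The space $X_\omega$ is ample. Indeed, let $x^j=(x_n^j)^\bullet$, $1\le j\le k$, with $x_n^j\in S(X)$. By \eqref{oct}, there are $u_n\in S(X)$ with $\nu(x_n^j-u_n)>2-1/n$ for all $j$. The unit vector $u=(u_n)^\bullet$ satisfies $\nu(x^j-u)=2$, so $u\perp x^j$ by \eqref{eq}.

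By Proposition \ref{linear}, the radial extension of $V_\omega$ is real-linear. Its restriction to $X$ is the radial extension of $V$, which maps $X$ onto $Y$ and preserves the quasi-norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $(u_n)$ is a sequence of pairwise orthogonal unit vectors in $L_p(\cM)$, then Theorem \ref{ultra} gives
\begin{equation}\label{far}
\lim_\omega\nu(x-u_n)=2,\qquad x\in S(L_p(\cM)).
\end{equation}
So every subspace containing such a sequence satisfies \eqref{oct}. This applies to $L_p(\cM_1)$ if $\cM_1$ is infinite-dimensional, and then Theorem \ref{sub} provides $T$. Otherwise, $T$ is given by Proposition \ref{findim}. Proposition \ref{central} provides $z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The map $V$ extends to a surjective real-linear isometry $T$. This is Theorem \ref{main} for $p<1$, Mori's theorem \cite{Mori} for $p=1$, and \cite[Theorem 1.1]{HZ2} for $p>1$. Take $z$ from Proposition \ref{central}. The map $\iota(x)=zx+(1-z)x^*$ is an isometric involution, and $T\iota$ is complex-linear. By \cite[Theorem 4.2]{Sherman}, every surjective complex-linear isometry $L_p(\cM_1)\to L_p(\cM_2)$, $0<p\ne2<\infty$, has the form $u\Theta_p$. Hence $T=u\Theta_p\iota$.
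\end{proof}

It remains to verify the other examples in the Introduction. Suppose that a subspace $X\subset L_p(\Omega,\mu)$ contains unit vectors $u_n$ tending to $0$ almost everywhere. Since $\bigl||x-u_n|^p-|u_n|^p\bigr|\le|x|^p$, dominated convergence gives $\nu(x-u_n)\to\nu(x)+1$, and \eqref{oct} follows. For $H^p\subset L_p(\mathbb T)$, take $u_n(\zeta)=(1-r_n^2)^{1/p}(1-r_n\zeta)^{-2/p}$ with $r_n\uparrow1$. For $A^p$, take the normalized monomials. In an infinite-dimensional subspace of $\ell_p$, take a unit vector $u_n$ whose first $n$ coordinates vanish.

\section{Remarks on the positive sphere of $L_p(\cM)$}\label{s:pos}

Isometries between positive spheres of Schatten classes were described by Nagy \cite{Nagy} for $p>1$, and by Huang and Zhu \cite[Proposition 4.2]{HZ1} for all $p>0$. For general algebras and $p\ge1$, Leung, Ng and Wong \cite{LNW} studied isometries between positive spherical shells. When $p<1$, Proposition \ref{ball} lets us treat the positive sphere over any algebra, once the order has been expressed through distances.

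\begin{lemma}\label{order}
Let $C=L_p(\cM)^+$, and let $a,b\in B(C)$ satisfy $\nu(a)+\nu(b-a)\le1$. Then $a\le b$ if and only if $\nu(c)\le\nu(b)$ for every $c\in B(C)$ such that
\begin{equation}\label{between}
\nu(c-a)+\nu(b-c)=\nu(b-a).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $a\le b$ and that $c$ satisfies \eqref{between}. By \eqref{eq}, $c-a$ and $b-c$ are orthogonal self-adjoint elements with positive sum. So $c\le b$, and $\nu(c)\le\nu(b)$.

Suppose instead that $d=b-a$ has negative part $d_-\ne0$. Then $c=a+d_+=b+d_-$ is positive and satisfies \eqref{between}, and $\nu(c)\le\nu(a)+\nu(d)\le1$. By \ref{F1}, $\nu(c)>\nu(b)$.
\end{proof}

\begin{proposition}\label{positive}
Let $0<p<1$, and let $\cM_1,\cM_2$ be von Neumann algebras. Every surjective isometry $V:S(L_p(\cM_1)^+)\to S(L_p(\cM_2)^+)$ extends to a real-linear isometric order isomorphism between the self-adjoint parts of $L_p(\cM_1)$ and $L_p(\cM_2)$.
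\end{proposition}

\begin{proof}
{\bf Step 1.} Suppose first that $C_1=L_p(\cM_1)^+$ is ample. We show that the radial extension $T$ of $V$ is additive and isometric on $C_1$.

Let $\Phi$ be as in Proposition \ref{ball}, and let $0\le a\le b$ satisfy \eqref{close}. If $c$ lies in the order interval $[a,b]$, then $\nu(c-a)$ and $\nu(b-c)$ are at most $\nu(b-a)$. So Lemma \ref{order} applies to the pairs $(a,c)$ and $(c,b)$ and to their images, and gives $\Phi(a)\le\Phi(c)\le\Phi(b)$. The same argument for $\Phi^{-1}$ shows that $\Phi([a,b])=[\Phi(a),\Phi(b)]$. Order intervals are bounded and symmetric about their midpoints, so Lemma \ref{centre} yields \eqref{jensen} for this pair.

The argument along rays in the proof of Proposition \ref{linear} uses only such pairs. Hence $\Phi=T$ on $B(C_1)$. By scaling, $T$ is isometric on $C_1$ and satisfies \eqref{jensen} whenever $0\le a\le b$. For arbitrary $a,b\in C_1$, apply this along the increasing sequence $(a+kb)_{k\ge0}$ to get
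\[
T(a+kb)=T(a)+k\bigl(T(a+b)-T(a)\bigr).
\]
Dividing by $k$ and letting $k\to\infty$ gives $T(b)=T(a+b)-T(a)$.

\smallskip
{\bf Step 2.} Let $\cM_1$ be infinite-dimensional. The identification in Theorem \ref{ultra} preserves absolute values, so $L_p(\widetilde\cM_j)^+$ consists of the classes of positive sequences. The vectors $u_n$ in \eqref{far} can be chosen positive. As in the proof of Theorem \ref{sub}, it follows that $L_p(\widetilde\cM_1)^+$ is ample and that $V_\omega$ is a surjective isometry between the positive spheres. Applying Step 1 to $V_\omega$ and restricting to constant sequences, we see that the radial extension $T$ of $V$ is an additive isometry of $L_p(\cM_1)^+$ onto $L_p(\cM_2)^+$. Then $a-b\mapsto T(a)-T(b)$ is well defined and is the required extension.

\smallskip
{\bf Step 3.} Let $\cM_1$ be finite-dimensional. By compactness, so is $\cM_2$. Here we adapt \cite[Lemmas 3.5 and 4.1, Proposition 3.6]{HZ1}. A positive unit vector $x$ is a rank-one projection exactly when its double orthogonal complement in the positive sphere is $\{x\}$. So $V$ restricts to a bijection between the sets of rank-one projections. For two such projections, $\nu(e-f)=2(1-\Tr(ef))^{p/2}$, and hence $V$ preserves $\Tr(ef)$. As in Step 3 of Proposition \ref{findim}, there is a real-linear isometric order isomorphism $T$ between the self-adjoint parts which agrees with $V$ on rank-one projections.

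To prove that $T^{-1}V$ is the identity, we pass to matrix summands as before. It suffices to show that positive contractions $x,y\in M_n(\mathbb C)$ coincide if they satisfy \eqref{same} for all rank-one projections $e=\xi\otimes\xi$. Let $\lambda_1\ge\dots\ge\lambda_n$ and $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $x$ and $x-e$. By interlacing, $\mu_j\ge\lambda_{j+1}\ge0$ for $j<n$, while $-\mu_n\ge1-\langle x\xi,\xi\rangle\ge0$. Thus
\[
\nu(x-e)-\nu(x)\ge(1-\langle x\xi,\xi\rangle)^p-\lambda_1^p\ge(1-\lambda_1)^p-\lambda_1^p,
\]
with equality throughout if and only if $x\xi=\lambda_1\xi$. The last expression is strictly decreasing in $\lambda_1$. So $x$ and $y$ have the same largest eigenvalue and a common eigenvector for it. Their restrictions to the orthogonal complement of this vector again satisfy \eqref{same}, and induction on $n$ gives $x=y$.
\end{proof}

\appendix
\section{Orthogonality in Haagerup $L_p$-spaces}

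For semifinite algebras, the lemma below is \cite[Lemma A.1]{HZ1}. As in that paper, we reduce it to the following result of Raynaud and Xu \cite[Proposition A.2]{RX}: if $\cM$ is a von Neumann algebra, $0<p<1$, and $h,k\in L_p(\cM)^+$ satisfy $\nu(h+k)=\nu(h)+\nu(k)$, then $h\perp k$. Our reduction uses a Cauchy--Schwarz factorization familiar from matrix analysis.

\begin{lemma}\label{A}
Let $\cM$ be a von Neumann algebra, $0<p<1$ and $x,y\in L_p(\cM)$. Then $\nu(x+y)=\nu(x)+\nu(y)$ if and only if $x\perp y$.
\end{lemma}

\begin{proof}
If $x\perp y$, then $|x+y|^p=|x|^p+|y|^p$, which gives the equality.

Conversely, assume the equality. Let $x=u|x|$ and $y=v|y|$ be the polar decompositions, and put $g=|x|+|y|$ and $h=|x^*|+|y^*|$. By \ref{F2} with $q=2p$,
\[
|x|^{1/2}=ag^{1/2},\quad|y|^{1/2}=bg^{1/2},\quad|x^*|^{1/2}=ch^{1/2},\quad|y^*|^{1/2}=dh^{1/2},
\]
where $a,b,c,d\in\cM$, $a^*a+b^*b\le1$ and $c^*c+d^*d\le1$. Since $x=|x^*|^{1/2}u|x|^{1/2}$, and likewise for $y$, we have
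\[
x+y=h^{1/2}wg^{1/2},\qquad
w=\begin{pmatrix}c^*&d^*\end{pmatrix}\begin{pmatrix}u&0\\0&v\end{pmatrix}\begin{pmatrix}a\\b\end{pmatrix},\qquad\|w\|_\infty\le1.
\]
H\"older's inequality gives
\[
\nu(x)+\nu(y)=\nu(x+y)\le\nu(h)^{1/2}\nu(g)^{1/2}.
\]
Both $\nu(g)$ and $\nu(h)$ are at most $\nu(x)+\nu(y)$, so both equal this number. By the result of Raynaud and Xu, $|x|\perp|y|$ and $|x^*|\perp|y^*|$. That is, $r(x)r(y)=0$ and $\ell(x)\ell(y)=0$.
\end{proof}

\begin{thebibliography}{FGPV17}

\bibitem[FK86]{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem[FGPV17]{FGPV} F. J. Fern\'andez-Polo, J. J. Garc\'es, A. M. Peralta and I. Villanueva, \emph{Tingley's problem for spaces of trace class operators}, Linear Algebra Appl. \textbf{529} (2017), 294--323.

\bibitem[FJP20]{FJP} F. J. Fern\'andez-Polo, E. Jord\'a and A. M. Peralta, \emph{Tingley's problem for $p$-Schatten von Neumann classes}, J. Spectr. Theory \textbf{10} (2020), 809--841.

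\bibitem[HZ26a]{HZ1} J. Huang and Y. Zhu, \emph{Tingley's problem for Schatten $p$-classes, $0<p\ne2<\infty$}, arXiv:2607.11244.

\bibitem[HZ26b]{HZ2} J. Huang and Y. Zhu, \emph{Tingley's problem for Haagerup noncommutative $L_p$-spaces, $1<p\ne2<\infty$}, arXiv:2608.30131.

\bibitem[LNW18]{LNW} C.-W. Leung, C.-K. Ng and N.-C. Wong, \emph{Metric preserving bijections between positive spherical shells of non-commutative $L^p$-spaces}, J. Operator Theory \textbf{80} (2018), 429--452.

\bibitem[Man72]{Man} P. Mankiewicz, \emph{On extension of isometries in normed linear spaces}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{20} (1972), 367--371.

\bibitem[Mor18]{Mori} M. Mori, \emph{Tingley's problem through the facial structure of operator algebras}, J. Math. Anal. Appl. \textbf{466} (2018), 1281--1298.

\bibitem[Nag13]{Nagy} G. Nagy, \emph{Isometries on positive operators of unit norm}, Publ. Math. Debrecen \textbf{82} (2013), 183--192.

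\bibitem[Ope26]{OpenAI} OpenAI, \emph{A positive solution to Tingley's problem}, preprint, September 23, 2026, \url{https://github.com/openai/math}.

\bibitem[Ray02]{Ray} Y. Raynaud, \emph{On ultrapowers of non commutative $L_p$ spaces}, J. Operator Theory \textbf{48} (2002), 41--68.

\bibitem[RX03]{RX} Y. Raynaud and Q. Xu, \emph{On subspaces of non-commutative $L_p$-spaces}, J. Funct. Anal. \textbf{203} (2003), 149--196; arXiv:math/0307169.

\bibitem[Rol68]{Rol} S. Rolewicz, \emph{A generalization of the Mazur--Ulam theorem}, Studia Math. \textbf{31} (1968), 501--505.

\bibitem[She06]{Sherman} D. Sherman, \emph{A new proof of the noncommutative Banach--Stone theorem}, Banach Center Publ. \textbf{73} (2006), 363--375; arXiv:math/0409488.

\bibitem[Tan11]{Tan} D. Tan, \emph{On extension of isometries on the unit spheres of $L^p$-spaces for $0<p\le1$}, Nonlinear Anal. \textbf{74} (2011), 6981--6987.

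\bibitem[Ter81]{Terp} M. Terp, \emph{$L^p$ spaces associated with von Neumann algebras}, Notes, University of Copenhagen, 1981.

\bibitem[Tin87]{Tingley} D. Tingley, \emph{Isometries of the unit sphere}, Geom. Dedicata \textbf{22} (1987), 371--378.

\bibitem[V\"ai03]{Vai} J. V\"ais\"al\"a, \emph{A proof of the Mazur--Ulam theorem}, Amer. Math. Monthly \textbf{110} (2003), 633--635.

\end{thebibliography}

\end{document}
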